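\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\lau}[1]{(\!(#1)\!)}
\newcommand{\pow}[1]{[\![#1]\!]}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\El}{El}

\begin{document}
\title[The stationary phase formula by Gaussian integration]
{The explicit stationary phase formula by~formal Gaussian integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove the formula of Sabbah and Fang for the local Fourier-Laplace
transform of an irregular elementary formal connection by writing down the
isomorphism. It is a formal Gaussian integral, and its leading term shows
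that it is bijective.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a connection on a finite dimensional vector space over the field
$\CC\lau t$ of formal Laurent series. A \emph{model} of $M$ is a free
$\CC[t,t^{-1}]$-module $\cM$ with connection, regular at infinity, such that
$\CC\lau t\otimes\cM=M$. Let $\tau$ act on $\cM$ as $\partial_t$ and put
$\theta=1/\tau$. The local Laplace transform of Bloch--Esnault \cite{BE} and
Garc\'\i a L\'opez \cite{GL} is
\begin{equation}\tag{$*$}\label{eq:def}
\cF^{(0,\infty)}_-M=\CC\lau\theta\otimes_{\CC[\tau]}\cM,\qquad
\partial_\tau(g\otimes m)=\partial_\tau g\otimes m-g\otimes tm,
\end{equation}
where $\partial_\tau=-\theta^2\partial_\theta$ and any model may be used. This
is the form in which the definition is given in \cite{Sabbah}. The transform
$\cF^{(0,\infty)}_+$ is obtained by first changing $t$ to $-t$.

On elementary connections, these functors are given by a Legendre transform
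together with a twist of order at most two (Theorem~\ref{th:main}). Apart from
the twist, the formula was predicted by Laumon and Malgrange
\cite[\S2.6.3]{Laumon}. Sabbah \cite{Sabbah} proved it by computing moderate
nearby cycles on successive blow-ups, and Fang \cite{Fang} by a perturbation
analysis of the connection matrix. The shortest earlier proof that we know is
Graham-Squire's \cite{GS}. It starts from the local description of the
transform in \cite{BE} and treats irreducible connections by expanding
fractional powers of the operator $\partial_t$, as constructed by Arinkin
\cite{Arinkin}. Jordan blocks are then recovered from the classification of
formal connections and the fact that the transform is an equivalence, and the
regular part is identified by Lagrange inversion. The exponential factors can
also be found through the irregular Riemann--Hilbert correspondence \cite{DK}.

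The proof below uses none of these tools and works directly from
\eqref{eq:def}. We evaluate the Laplace integral formally at a single saddle
point. This gives a map $I$ from $M$ to the predicted answer, and integration
by parts shows that $I$ turns $\partial_t,t$ into $\tau,-\partial_\tau$. The
main observation is that $I$ is \emph{triangular with respect to the monomial
bases}. It therefore sends an evident generating family of \eqref{eq:def} to a
basis, which proves the theorem. The ramification and the monodromy are
arbitrary throughout, and there are no cases to distinguish.

Notation and the Gaussian integral are set up in \S\ref{sec:prelim}, the map
$I$ is constructed in \S\ref{sec:saddle}, and the theorem is deduced in
\S\ref{subsec:main}. The last two subsections are not needed for the proof.
They contain an example and show that the same map computes the other local
transforms.

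\begin{remark*}
Several of the ideas used here come from earlier work. Formal Gaussian
integration is the standard algebraic form of Laplace's method; see for
instance \cite{EKP,ABDKS}. The closest precedent for $I$ is due to Kharchev and
Marshakov \cite[\S\S3--4]{KM}. For polynomial data of rank one at infinity,
they wrote the same integral, differently normalized, and derived its two
intertwining relations in their study of $p$-$q$ duality. Luu \cite{Luu} later
interpreted that duality by means of the local Fourier transform. Our
substitution $u=\eta e^x$ parametrizes the formal neighbourhood of the point
$v=1$ in Sabbah's chart $u=v\eta$, where he found both the quadratic normal
form of the phase and the origin of the twist. Working only near the diagonal
and concluding by a rank count is the strategy of Abbes and Saito \cite{AS} in
the $\ell$-adic case, and the basis of consecutive monomials occurs in
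\cite{Fang}. Our contribution is to define the integral on the whole formal
connection and to show that its triangularity replaces the rest of the earlier
arguments.
\end{remark*}

\section{Preliminaries}\label{sec:prelim}

\subsection{Elementary connections}
A regular connection over $\CC\lau u$ has the form
$R=(V\lau u,d+A\,du/u)$, where $A$ is an endomorphism of a finite dimensional
$\CC$-vector space $V$. For $0\neq\rho\in u\CC\pow u$ and
$\varphi\in\CC\lau u$, the \emph{elementary connection}
$\El(\rho,\varphi,R)=\rho_+(\mathcal E^\varphi\otimes R)$ over $\CC\lau t$ is
the space $V\lau u$ with
\begin{equation}\label{eq:M}
t=\rho(u),\qquad
\partial_t=\frac1{\rho'(u)}\Big(\partial_u+\varphi'(u)+\frac Au\Big).
\end{equation}
Any change of coordinate can be written $\lambda(u)=\lambda'(0)\,ue^{h(u)}$
with $h\in u\CC\pow u$. By the chain rule, $f\mapsto e^{hA}(f\circ\lambda)$ is
then an isomorphism
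\begin{equation}\label{eq:coord}
\El(\rho,\varphi,R)\simeq\El(\rho\circ\lambda,\varphi\circ\lambda,R).
\end{equation}
For an integer $q$, put $L_q=(\CC\lau u,d-\frac q2\frac{du}u)$. Multiplication
by $u^q$ gives
\begin{equation}\label{eq:twist}
\big(V\lau u,\,d+(A+q/2)\,du/u\big)\simeq R\otimes L_q.
\end{equation}

\subsection{Formal Gaussian integrals}
Fix $q\geq1$, and put $B=\CC\pow{\eta,y}[\eta^{-1}]$ and $Q=-y^2/(2\eta^q)$.
On elements of $B$, the subscripts $\eta,y$ denote partial derivatives. The
normalized moments of the weight $e^Q\,dy$ are defined by
\[
m_0=1,\qquad m_1=0,\qquad m_{n+2}=(n+1)\,\eta^q\,m_n.
\]
Thus $m_n$ is zero for $n$ odd and a constant multiple of $\eta^{qn/2}$ for
$n$ even. For $g=\sum_{n\geq0}g_n(\eta)y^n\in B$, we set
\[
\langle g\rangle=\sum_{n\geq0}g_nm_n\in\CC\lau\eta.
\]
The sum converges $\eta$-adically, because the $g_n$ have poles of bounded
order and $q\geq1$. The bracket is $\CC\lau\eta$-linear, and we extend it
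componentwise to $V\otimes B$.

\begin{lemma}\label{lem:gauss}
For every $g\in B$,
\[
\langle g_y+Q_yg\rangle=0,\qquad
\langle g_\eta+Q_\eta g\rangle
=\Big(\partial_\eta+\frac q{2\eta}\Big)\langle g\rangle.
\]
If $g\in\CC\pow{\eta,y}$, then $\langle g\rangle\in g(0,0)+\eta\CC\pow\eta$.
\end{lemma}

\begin{proof}
By convergence, we may argue term by term and take $g=g_n(\eta)y^n$. The first
bracket is $g_n(nm_{n-1}-\eta^{-q}m_{n+1})=0$, with $m_{-1}=0$. Since
$m_n'=\frac{qn}{2\eta}m_n$, the second one is
\[
g_n'm_n+\frac{q}{2\eta^{q+1}}\,g_nm_{n+2}
=g_n'm_n+\frac{q(n+1)}{2\eta}\,g_nm_n
=\Big(\partial_\eta+\frac q{2\eta}\Big)(g_nm_n).
\]
The last assertion holds because $\eta$ divides $m_n$ for $n\geq1$.
\end{proof}

\section{Integration at the saddle point}\label{sec:saddle}

Let $\varphi=au^{-q}+\cdots$ and $\rho=bu^p+\cdots$ be Laurent series, with
$ab\neq0$ and $q\geq1$. The theorem concerns the case $p\geq1$, but this
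section only requires $p\neq0$ and $p+q\neq0$. Put
\[
\xi=\frac{\varphi'}{\rho'}=-\frac{qa}{pb}\,u^{-p-q}+\cdots,\qquad
\wh\varphi=\varphi-\rho\,\xi.
\]
Let $M$ be $V\lau u$ with the operators \eqref{eq:M}, and let $N$ be
$V\lau\eta$ with the operators
\begin{equation}\label{eq:N}
\tau=\xi(\eta),\qquad
\partial_\tau=\frac1{\xi'(\eta)}
\Big(\partial_\eta+\wh\varphi\,'(\eta)+\frac{A+q/2}\eta\Big).
\end{equation}

The phase $\varphi(u)-\tau\rho(u)$ has a critical point at $u=\eta$ when
$\tau=\xi(\eta)$. To expand around this point, we define in
$\CC\pow{\eta,x}[\eta^{-1}]$
\[
U=\eta e^x,\qquad T=\rho(U),\qquad S=\varphi(U)-\xi(\eta)\,T.
\]
The substitution $u\mapsto U$ makes sense for all Laurent series, and it maps
$u^k\CC\pow u$ into $\eta^k\CC\pow{\eta,x}$.

\begin{lemma}\label{lem:morse}
There is $y\in\CC\pow{\eta,x}$, equal to $x$ times a unit, such that
$S=\wh\varphi(\eta)-y^2/(2\eta^q)$.
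\end{lemma}

\begin{proof}
We have $\eta^qS\in\CC\pow{\eta,x}$. At $x=0$, $S$ equals $\wh\varphi(\eta)$
and $\partial_xS=U\big(\varphi'(U)-\xi(\eta)\rho'(U)\big)$ vanishes. Hence
$S=\wh\varphi(\eta)-x^2w/(2\eta^q)$ with $w\in\CC\pow{\eta,x}$. From
\[
(\eta^qS)|_{\eta=0}=a\Big(e^{-qx}+\frac qp\,e^{px}\Big)
\]
we get $w(0,0)=-aq(p+q)\neq0$. Take $y=x\sqrt w$.
\end{proof}

From now on we use the coordinates $(\eta,y)$, so that
$\CC\pow{\eta,x}=\CC\pow{\eta,y}$ and $x_y$ is a unit of this ring. For
$f\in M$, we define
\begin{equation}\label{eq:I}
\wt f=e^{xA}f(U)\in V\otimes B,\qquad
I(f)=\big\langle\wt f\,T_y\big\rangle\in N.
\end{equation}
One may think of $I(f)$ as the integral $\int u^Af(u)\,e^{\varphi(u)-\tau t}dt$
with the factor $\eta^{A+q/2}e^{\wh\varphi(\eta)}$ removed, but only
\eqref{eq:I} will be used.

\begin{proposition}\label{prop:I}
The $\CC$-linear map $I:M\to N$ has the following properties.
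\begin{enumerate}
\item\label{I1}
$I(\partial_tf)=\tau I(f)$ and $I(tf)=-\partial_\tau I(f)$ for all $f\in M$.
\item\label{I2}
There is $c\in\CC^*$ such that, for all $k\in\ZZ$ and $v\in V$,
\[
I\big(u^kv+u^{k+1}V\pow u\big)\subset
c\,\eta^{k+p}v+\eta^{k+p+1}V\pow\eta.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\eqref{I1} Write $\xi,\xi'$ for $\xi(\eta),\xi'(\eta)$, and let $D_\eta,D_y$
be the two components of the connection $D=d+dS+A\,d\eta/\eta$ on
$V\otimes B$. Since $S=\wh\varphi(\eta)+Q$, Lemma~\ref{lem:gauss} says that
\begin{equation}\label{eq:parts}
\langle D_yg\rangle=0,\qquad
\langle D_\eta g\rangle=\xi'\,\partial_\tau\langle g\rangle.
\end{equation}
On the other hand, $dS=\varphi'(U)\,dU-\xi\,dT-\xi'T\,d\eta$ and
$dx+d\eta/\eta=dU/U$. Therefore
\begin{align*}
D\wt f&=e^{xA}\Big(f'+\varphi'f+\frac Auf\Big)(U)\,dU
-\xi\wt f\,dT-\xi'T\wt f\,d\eta\\
&=G\,dT-\xi'T\wt f\,d\eta,
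\qquad\text{where }G=\wt{\partial_tf}-\xi\wt f.
\end{align*}
In components, $D_y\wt f=GT_y$ and $D_\eta\wt f=GT_\eta-\xi'T\wt f$. By
\eqref{eq:parts}, the bracket of the first equality is
$0=I(\partial_tf)-\xi I(f)$. Eliminating $G$ between the two equalities gives
\[
D_\eta(\wt f\,T_y)-D_y(\wt f\,T_\eta)
=T_yD_\eta\wt f-T_\eta D_y\wt f=-\xi'\,T\wt f\,T_y.
\]
As $T\wt f=\wt{tf}$, the bracket of this identity is
$\xi'\partial_\tau I(f)=-\xi'I(tf)$, and we may cancel $\xi'\neq0$.

\eqref{I2} Let $f\in u^kv+u^{k+1}V\pow u$. Since $T_y=U\rho'(U)\,x_y$, the
series $\eta^{-k-p}\wt f\,T_y$ lies in $V\pow{\eta,y}$. Its value at the
origin is $cv$, with $c=pb\,x_y(0,0)\neq0$. Apply the last assertion of
Lemma~\ref{lem:gauss}.
\end{proof}

\section{Local Laplace transform}\label{sec:laplace}

\subsection{The transform $\cF^{(0,\infty)}$}\label{subsec:main}
We can now prove the main theorem of \cite{Sabbah}, which was obtained
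independently in \cite{Fang}.

\begin{theorem}\label{th:main}
Let $\rho\in u\CC\pow u$ have valuation $p\geq1$, let $\varphi\in\CC\lau u$
have a pole of order $q\geq1$, and let $R$ be any regular connection over
$\CC\lau u$. Then
\[
\cF^{(0,\infty)}_\pm\El(\rho,\varphi,R)\simeq
\El(\wh\rho_\pm,\wh\varphi,R\otimes L_q),\qquad
\wh\rho_\pm=\mp\frac{\rho'}{\varphi'},\quad
\wh\varphi=\varphi-\frac\rho{\rho'}\,\varphi'.
\]
\end{theorem}

\begin{proof}
Changing $t$ to $-t$ replaces $\rho$ by $-\rho$, which exchanges $\wh\rho_+$
and $\wh\rho_-$ and preserves $\wh\varphi$. So it suffices to treat
$\cF^{(0,\infty)}_-$. Composing $\rho,\varphi$ with a change of coordinate
composes $\wh\rho_-,\wh\varphi$ with the same change, so by \eqref{eq:coord}
we may assume that $\rho=u^p$. Let $M,N,I$ be as in \S\ref{sec:saddle}. We
make $N$ a $\CC\lau\theta$-vector space through
$\theta=1/\xi(\eta)=\wh\rho_-(\eta)$. By \eqref{eq:N} and \eqref{eq:twist}, it
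is then isomorphic to $\El(\wh\rho_-,\wh\varphi,R\otimes L_q)$.

Write $\varphi=\sum_{j=0}^qa_ju^{-j}+\varphi_+$ with
$\varphi_+\in u\CC\pow u$. For $k\in\ZZ$ and $v\in V$, put
$e_k(v)=e^{-\varphi_+}u^kv\in M$. Then $te_k(v)=e_{k+p}(v)$ and
\begin{equation}\label{eq:rec}
p\,\partial_te_{k+p}(v)
=e_k\big((k+p+A)v\big)-\sum_{j=1}^qja_j\,e_{k-j}(v).
\end{equation}
Hence $\cM=\bigoplus_{k\in\ZZ}e_k(V)$ is a model of $M$. It is regular at
infinity because $t\partial_t$ preserves the $\CC[t^{-1}]$-lattice
$\bigoplus_{k\leq0}e_k(V)$. By Proposition~\ref{prop:I}\eqref{I1},
\[
J:\CC\lau\theta\otimes_{\CC[\tau]}\cM\longrightarrow N,\qquad
g\otimes m\longmapsto g\cdot I(m),
\]
is a well-defined morphism of connections. Choose a basis $(v_i)$ of $V$ and
consider the family
\begin{equation}\label{eq:family}
1\otimes e_k(v_i),\qquad 0\leq k<p+q,\quad 1\leq i\leq\dim V.
\end{equation}

This family spans the source of $J$ over $\CC\lau\theta$. Indeed, $\partial_t$
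acts there as the scalar $\theta^{-1}$, so \eqref{eq:rec} becomes a linear
recurrence whose extreme terms are $p\theta^{-1}e_{k+p}(v)$ and
$qa_qe_{k-q}(v)$. It can be solved for either of them, so that $p+q$
consecutive indices generate all the others.

The image of this family under $J$ is a basis of $N$. Indeed, $\wh\rho_-$ has
valuation $p+q$, so $\Lambda=\eta^pV\pow\eta$ is a $\CC\pow\theta$-lattice of
$N$ with $\theta\Lambda=\eta^{p+q}\Lambda$. By
Proposition~\ref{prop:I}\eqref{I2}, the images are
$c\,\eta^{k+p}v_i+(\text{higher order terms})$. They form a $\CC$-basis of
$\Lambda/\theta\Lambda$, hence a $\CC\pow\theta$-basis of $\Lambda$ by
Nakayama's lemma.

Thus $J$ sends the spanning family \eqref{eq:family} to a basis, and is an
isomorphism.
\end{proof}

\subsection{An example}
Take $\rho=u$, $\varphi=-1/(2u)$, $V=\CC$ and $A=\alpha$. Then
$\xi(\eta)=1/(2\eta^2)$ and $S=-\eta^{-1}\cosh x$, so that
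$\wh\varphi(\eta)=-1/\eta$ and $y=2\sinh(x/2)$. With $\nu=k+1+\alpha$, we find
\[
I(u^k)=\eta^{k+1}H_\nu,\qquad
H_\nu=\langle e^{\nu x}x_y\rangle=1+\frac{4\nu^2-1}8\,\eta+\cdots.
\]
This is the series in the classical asymptotic expansion of the Bessel
function $K_\nu(1/\eta)$. The relation
$I(\partial_tu^{k+1})=\tau I(u^{k+1})$ is the Bessel recurrence
$H_{\nu+1}-H_{\nu-1}=2\nu\eta H_\nu$.

\subsection{The transforms $\cF^{(\infty,0)}$ and $\cF^{(\infty,\infty)}$}
For these functors we take as a definition the characterization in
\cite[\S2.3]{Arinkin}, with signs adapted to \eqref{eq:def}. Let $M$ be a
formal connection at $t=\infty$ with all slopes in $(0,1)$, respectively
in $(1,\infty)$. Then $\cF_-^{(\infty,0)}M$, respectively
$\cF_-^{(\infty,\infty)}M$, is the purely irregular formal connection $N$ at
$\tau=0$, respectively $\tau=\infty$, for which there is a $\CC$-linear
homeomorphism $M\to N$, in the adic topologies, turning $\partial_t,t$ into
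$\tau,-\partial_\tau$.

Let $M=\El(\sigma,\varphi,R)$ in the coordinate $1/t=\sigma(u)$, where
$\sigma$ has valuation $n\geq1$ and $\varphi$ has a pole of order $q\geq1$,
$q\neq n$. Then \S\ref{sec:saddle} applies with $\rho=1/\sigma$ and $p=-n$,
and
\[
\xi=-\frac{\sigma^2\varphi'}{\sigma'},\qquad
\wh\varphi=\varphi+\frac\sigma{\sigma'}\,\varphi'
=a\Big(1-\frac qn\Big)u^{-q}+\cdots.
\]
By Proposition~\ref{prop:I}\eqref{I2} and completeness, $I$ maps each
$u^kV\pow u$ bijectively onto $\eta^{k+p}V\pow\eta$, so it is a homeomorphism.
Proposition~\ref{prop:I}\eqref{I1} now gives the remaining formulas of
\cite{Sabbah,Fang}:
\begin{align*}
\cF_-^{(\infty,0)}M&\simeq\El(\xi,\wh\varphi,R\otimes L_q)
&&\text{if }q<n,\\
\cF_-^{(\infty,\infty)}M&\simeq\El(1/\xi,\wh\varphi,R\otimes L_q)
&&\text{if }q>n.
\end{align*}

\end{document}
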